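\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ld}{ld}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
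\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{Optimal Linear Precoding for Two MIMO Users Is NP-Hard to Approximate,
and Uncomputable with Symbol Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear precoding is the standard way of serving multi-antenna users in the
downlink, but its rate-optimal design is a non-convex problem. Known hardness
results rely on many users, or on dividing separate power budgets among tones.
This paper shows that two users under one power constraint are enough. There is
a constant $\delta>0$ such that their maximum sum rate is NP-hard to approximate
within a factor $1+\delta$, even when all channel singular values lie in
$[1,3]$. If the precoder may spread over any number of channel uses, then no
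algorithm at all approximates the best sum rate within that factor. Hence this
rate has no computable finite-letter characterization. Both results follow from
a second-order formula for the optimal rate of two nearly identical users, which
is derived from the convexity of a user's rate in the interfering covariance and
from tangent bounds. The conclusions extend to max-min fairness, power
minimization, and the two-user MIMO interference channel with interference
treated as noise.
\end{abstract}

\section{Introduction}

The capacity region of the Gaussian multi-input multi-output (MIMO) downlink is
achieved by dirty-paper coding, and can be evaluated by convex
optimization~\cite{WSS}. Practical transmitters instead superimpose linearly
precoded signals, and their receivers treat interference as noise. The resulting
design problem is non-convex. It is usually handled by local methods, such as
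weighted minimum mean-square error iterations~\cite{Christensen,WMMSE}, which
are still being refined~\cite{Zhu}. A basic question is whether the global
optimum can be found when there are few users with many antennas.

Existing complexity results do not answer it. Strong NP-hardness is known for
several beamforming problems whose number of users grows with the
input~\cite{LuoZhang,LiuDaiLuo,RHL}. For a fixed number of single-antenna users,
global methods are available whose cost is polynomial in the number of transmit
antennas~\cite{Utschick}. The closest hardness result concerns two users that
allocate separate power budgets over many tones~\cite{Hayashi,LuoZhang}. It
comes from number partitioning, and does not exclude approximation schemes.

A second question arises when the precoder acts jointly on several channel uses.
Such \emph{symbol extensions}, and the related use of improper signals, can
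increase the rates of linear schemes~\cite{CJW,HU11}. For the scalar two-user
interference channel, on the other hand, improper signaling brings no gain over
coded time-sharing when interference is treated as noise~\cite{HU20}, and
temporally correlated Gaussian inputs do not enlarge the Han--Kobayashi
region~\cite{NairNg}. One may thus hope that the best linear rate of two MIMO
users has a single-letter formula, or needs only a bounded extension.
Undecidability is known for network coding~\cite{Li}, but there the network
itself is part of the input. To the best of my knowledge, both questions have
remained open for two MIMO users.

Both are answered here in the negative. The starting point is the structure
that Zhang, Dall'Anese, and Giannakis~\cite{ZDG} used to design robust cognitive
radio beamformers; see also~\cite{SBH}. The utility of a link is convex in the
covariance of an interferer, and nonlinear terms can be bounded by tangents that
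act as prices. In~\cite{ZDG} this yields an ascent method that reaches
stationary points. Here it is applied to the global optimum. Convexity forces
the two users to split the signal space along an orthogonal projector, and two
price matrices then determine the rate of every relevant split to second order.
The outcome is a quadratic optimization problem over projectors, with an error
term that is uniform per antenna.

That problem can encode a two-prover game. Without symbol extension the provers
are classical, and the PCP theorem gives NP-hardness. With an extension of
length $L$ they share an entangled state of local dimension $L$, and the theorem
$\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIPRE} gives uncomputability. Several devices
in the encoding are borrowed. Second-order effective interactions are the basis
of perturbative gadgets in Hamiltonian complexity~\cite{KKR,SV}. Consistency is
enforced by expanders as in~\cite{PY}, and the use of Cayley graphs to control
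matrices follows the theory of quantum expanders~\cite{BST}. The penalty for
conflicting answers is an operator form of the reduction from games to
independent sets~\cite{FGLSS,MR}.

Section~\ref{sec:model} formulates the problem, and Section~\ref{sec:second}
derives the second-order formula. The two main theorems are proved in
Section~\ref{sec:hard}. Other design criteria are treated in
Section~\ref{sec:other}, a small example is given in Section~\ref{sec:example},
and Section~\ref{sec:concl} concludes. Two technical lemmas are proved in the
Appendix.

\emph{Notation.} Matrices are in boldface; $(\cdot)^T$ and $(\cdot)^\cH$ are the
transpose and conjugate transpose; $\|\cdot\|$ and $\|\cdot\|_F$ are the
spectral and Frobenius norms; $\otimes$ and $\oplus$ are the Kronecker product
and direct sum; and $\ld\bA:=\ln\det\bA$. Projectors are always orthogonal.
Rates are in nats.

\section{System Model and Problem Formulation}\label{sec:model}

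A transmitter with $N$ antennas serves two users with $N$ antennas each. User
$k\in\{1,2\}$ receives
$\mathbf{y}_k=\bH_k(\mathbf{x}_1+\mathbf{x}_2)+\mathbf{n}_k$. The noise is
circular Gaussian with covariance $\bI$, and the signals $\mathbf{x}_k$ are
independent circular Gaussian with covariances $\bQ_k$. Treating interference as
noise, user $k$ attains the rate
\begin{align}
r_k:={}&\ld\big(\bI+\bH_k(\bQ_1+\bQ_2)\bH_k^\cH\big)\nonumber\\
&-\ld\big(\bI+\bH_k\bQ_{3-k}\bH_k^\cH\big).
\end{align}
The best linear sum rate $R(\bH_1,\bH_2,P)$ is the value of
\begin{align*}
\textrm{(P1)}\quad \max_{\bQ_1,\bQ_2\succeq\bzero}\ & r_1+r_2\\
\textrm{s.t.}\quad & \Tr\bQ_1+\Tr\bQ_2\le P .
\end{align*}
Precoding over $L$ channel uses gives the rates per use
\begin{align}
R_L&:=L^{-1}R(\bH_1\otimes\bI_L,\bH_2\otimes\bI_L,LP),\\
R_\infty&:=\sup_{L\ge1}R_L .
\end{align}
An instance is called \emph{regular} if $\bH_1$ and $\bH_2$ are real rational
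matrices with singular values in $[1,3]$, and $P\in[N/2,N]$ is rational. To
\emph{approximate} $R$ within $1+\delta$ means to output a rational number in
$[R/(1+\delta),R]$.

\noindent\textbf{Remark 1} \textit{(Factor two is easy).}
Each $r_k$ is at most the single-user capacity of $\bH_k$. Water-filling for the
better user therefore attains at least $R_\infty/2$. Inapproximability within a
constant factor is thus the strongest type of statement that can hold.

\subsection{Equivalent Uplink Problem}

The following known duality moves the channels from the objective to the power
constraint.

\begin{lemma}[\cite{HJ}]\label{lem:dual}
With interference treated as noise, the downlink with channels $\bH_k$ and the
uplink with channels $\bH_k^\cH$ have the same rate region under every sum-power
constraint.
\end{lemma}

Let $\bH_1,\bH_2$ be invertible, and put $\bC_k:=(\bH_k^\cH\bH_k)^{-1}$. If the
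uplink signal of user $k$ is received with covariance $\bT_k$, then its transmit
power is $\Tr\{\bC_k\bT_k\}$. Hence $R$ is also the value of
\begin{align*}
\textrm{(P2)}\quad \max_{\bT_1,\bT_2\succeq\bzero}\ & f(\bT_1,\bT_2)\\
\textrm{s.t.}\quad & \Tr\{\bC_1\bT_1\}+\Tr\{\bC_2\bT_2\}\le P
\end{align*}
where $f:=2\ld(\bI+\bT_1+\bT_2)-\ld(\bI+\bT_1)-\ld(\bI+\bT_2)$. Define the
Lagrangian with unit multiplier,
\begin{equation}
\cL:=f-\Tr\{\bC_1\bT_1\}-\Tr\{\bC_2\bT_2\}+P,
\end{equation}
and let $\cL^\star$ be its supremum over $\bT_1,\bT_2\succeq\bzero$. Every
downlink design with total power $P'$ satisfies
\begin{equation}\label{eq:weak}
r_1+r_2\le\cL^\star+P'-P .
\end{equation}

\section{Sum Rate of Nearly Identical Users}\label{sec:second}

Fix an integer $m$, distinct numbers $c_1,\dots,c_m\in[1/4,1/2]$, and $b>0$. In
this section matrices are $n\times n$, and are partitioned into $m\times m$
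blocks of arbitrary sizes. Put $s_\alpha:=1/c_\alpha-1$ and
\begin{equation}
\bC:=\bigoplus_{\alpha}c_\alpha\bI,\quad
\bS_0:=\bC^{-1}-\bI,\quad \bV_0:=\bS_0^{1/2}.
\end{equation}
Let $P:=\Tr\{\bI-\bC\}=\Tr\{\bC\bS_0\}$. Let $\bE$ be Hermitian with zero
diagonal blocks, and $\bF$ Hermitian and block diagonal, with
$\|\bE\|,\|\bF\|\le b$. The channels are assumed to satisfy
\begin{equation}\label{eq:model}
\big\|\bC_k-\bC+(-1)^k(\eps\bE+\eps^2\bF)\big\|\le b\eps^3,\quad k=1,2.
\end{equation}
The constants in $O(\cdot)$, and the meaning of ``small $\eps$,'' depend only on
$m$, $\{c_\alpha\}$, and $b$. In particular, they do not depend on $n$. For
matrices, $O(\cdot)$ refers to the spectral norm.

\subsection{Structure of an optimal split}

When $\bT_1+\bT_2$ is fixed, $\cL$ is convex in $\bT_1$. This leads to the next
lemma, which is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
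For small $\eps$, the value $\cL^\star$ is attained at a pair
\begin{equation}\label{eq:split}
\bT_1=\bV\bPi\bV^\cH,\qquad \bT_2=\bV(\bI-\bPi)\bV^\cH
\end{equation}
where $\bPi=\bigoplus_\alpha\bPi_\alpha$ is a block-diagonal projector, and
\begin{equation}\label{eq:near}
\|\bV\|\le3,\qquad \|\bV-\bV_0\|_F=O(\eps\sqrt n).
\end{equation}
\end{lemma}

\subsection{Prices and the second-order formula}

For positive definite $\bW$ and $\bA$, the gap in the tangent bound for
$\ld\bA$ at the price $\bW$ is
\begin{equation}
\gamma(\bW,\bA):=\Tr\{\bW\bA\}-\ld(\bW\bA)-n\ \ge 0 .
\end{equation}
Note that $\gamma(\bW,\bA)=O(\eps^4n)$ if $\bW\bA=\bI+O(\eps^2)$.

Given a block-diagonal projector $\bPi$, let $\bZ:=2\bPi-\bI$. For
$\alpha\ne\beta$, split $\bE_{\alpha\beta}$ into the Frobenius-orthogonal parts
$\bE^{\pm}_{\alpha\beta}:=(\bE_{\alpha\beta}\pm
\bZ_\alpha\bE_{\alpha\beta}\bZ_\beta)/2$. Define $\bG_1$ and $\bG_2$ to have
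zero diagonal blocks, and
\begin{subequations}\label{eq:G}
\begin{align}
[\bG_1]_{\alpha\beta}&:=\bZ_\alpha\Big(\bE^+_{\alpha\beta}
+\frac{s_\alpha+s_\beta}{s_\alpha-s_\beta}\,\bE^-_{\alpha\beta}\Big),\\
[\bG_2]_{\alpha\beta}&:=-\frac{2\sqrt{s_\alpha s_\beta}}{s_\alpha-s_\beta}\,
\bZ_\alpha\bE^-_{\alpha\beta}.
\end{align}
\end{subequations}
Since $\bZ_\alpha\bE^\pm_{\alpha\beta}=\pm\bE^\pm_{\alpha\beta}\bZ_\beta$, both
matrices are Hermitian. They are $O(1)$, and a blockwise check gives
\begin{equation}\label{eq:Gid}
\bZ\bG_2=-\bG_2\bZ,\qquad \bZ\bV_0\bE=\bV_0\bG_1+\bG_2\bV_0 .
\end{equation}
Finally, put
$w_{\alpha\beta}:=8(1-c_\alpha)(1-c_\beta)/(c_\alpha-c_\beta)^2\ge1$ and
\begin{align}
\Psi(\bPi):={}&\tfrac12\Tr\{(\bC^{-1}\bE)^2\}-\Tr\{\bF\bS_0\bZ\}\nonumber\\
&+\sum_{\alpha<\beta}w_{\alpha\beta}
\|\bPi_\alpha\bE_{\alpha\beta}-\bE_{\alpha\beta}\bPi_\beta\|_F^2 .
\label{eq:Psi}
\end{align}

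\begin{lemma}\label{lem:expand}
Let \eqref{eq:split} and \eqref{eq:near} hold. Put $\bS:=\bV\bV^\cH$,
$\bY:=\bI+\bV^\cH\bV$, and $\bar\bY:=(\bY+\bZ\bY\bZ)/2$. With the prices
$\bW_1:=\bC+\eps\bG_1$ and $\bW_2:=\bar\bY^{-1}+\eps\bG_2$, which are positive
definite for small $\eps$,
\begin{align}
\cL={}&-\ld\bC+\eps^2\Psi(\bPi)-\gamma(\bW_1,\bI+\bS)\nonumber\\
&-\gamma(\bW_2,\bY)+O(\eps^3n).\label{eq:expand}
\end{align}
\end{lemma}

\begin{IEEEproof}
Sylvester's determinant identity gives $\ld(\bI+\bS)=\ld\bY$ and
$\ld(\bI+\bT_1)+\ld(\bI+\bT_2)=\ld\bar\bY$. Moreover,
$\bT_1-\bT_2=\bV\bZ\bV^\cH$.

Write $\bV=\bV_0+\bX$. The matrices $\bE,\bG_1,\bG_2$ have zero diagonal blocks,
whereas $\bS_0$ and $\bV_0\bZ\bV_0=\bS_0\bZ$ are block diagonal. Thus, up to
$O(\|\bX\|_F^2)=O(\eps^2n)$,
\begin{align*}
\Tr\{\bE\bV\bZ\bV^\cH\}&=2\Re\Tr\{\bZ\bV_0\bE\bX\},\\
\Tr\{\bG_1\bS\}&=2\Re\Tr\{\bV_0\bG_1\bX\},\\
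\Tr\{\bG_2\bY\}&=2\Re\Tr\{\bG_2\bV_0\bX\}.
\end{align*}
By \eqref{eq:Gid}, the first right-hand side is the sum of the other two. Also,
$\Tr\{\bF\bV\bZ\bV^\cH\}=\Tr\{\bF\bS_0\bZ\}+O(\eps n)$. Using
\eqref{eq:model}, it follows that
\begin{align}
\cL={}&\big[\ld(\bI+\bS)-\Tr\{\bW_1\bS\}+P\big]\nonumber\\
&+\big[\ld\bY-\ld\bar\bY-\eps\Tr\{\bG_2\bY\}\big]\nonumber\\
&-\eps^2\Tr\{\bF\bS_0\bZ\}+O(\eps^3n).\label{eq:brackets}
\end{align}

Since $\Tr\bW_1=n-P$, the first bracket equals
$-\gamma(\bW_1,\bI+\bS)-\ld\bW_1$. As $\Tr\{\bC^{-1}\bG_1\}=0$,
\[
-\ld\bW_1=-\ld\bC+\tfrac{\eps^2}{2}\Tr\{(\bC^{-1}\bG_1)^2\}+O(\eps^3n).
\]
The matrix $\bar\bY$ commutes with $\bZ$, so $\Tr\{\bar\bY^{-1}\bY\}=n$ and
$\Tr\{\bar\bY\bG_2\}=0$. The second bracket therefore equals
$-\gamma(\bW_2,\bY)-\ld(\bI+\eps\bar\bY\bG_2)$. Because $\bar\bY=O(1)$ and
$\|\bar\bY-\bC^{-1}\|_F=O(\eps\sqrt n)$,
\[
-\ld(\bI+\eps\bar\bY\bG_2)=\tfrac{\eps^2}{2}\Tr\{(\bC^{-1}\bG_2)^2\}+O(\eps^3n).
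\]
By \eqref{eq:G}, the two quadratic terms add up to $\eps^2$ times
\[
\sum_{\alpha<\beta}\frac{1}{c_\alpha c_\beta}\Big(\|\bE_{\alpha\beta}\|_F^2
+\frac{8s_\alpha s_\beta}{(s_\alpha-s_\beta)^2}\|\bE^-_{\alpha\beta}\|_F^2\Big).
\]
Here the coefficient of $\|\bE^-_{\alpha\beta}\|_F^2$ is $w_{\alpha\beta}$, and
$\|\bE^-_{\alpha\beta}\|_F=
\|\bPi_\alpha\bE_{\alpha\beta}-\bE_{\alpha\beta}\bPi_\beta\|_F$. Substitution in
\eqref{eq:brackets} proves \eqref{eq:expand}.
\end{IEEEproof}

\begin{proposition}\label{prop:second}
For small $\eps$, both $R$ and $\cL^\star$ are equal to
\begin{equation}\label{eq:second}
-\ld\bC+\eps^2\max_{\bPi}\Psi(\bPi)+O(\eps^3n)
\end{equation}
where $\bPi$ ranges over all block-diagonal projectors.
\end{proposition}

\begin{IEEEproof}
By \eqref{eq:weak}, $R\le\cL^\star$. Lemmas~\ref{lem:local} and
\ref{lem:expand}, together with $\gamma\ge0$, bound $\cL^\star$ from above by
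\eqref{eq:second}.

For the lower bound, fix $\bPi$ and put $\bN_j:=-\eps\bC^{-1}\bG_j\bC^{-1}$ for
$j=1,2$. Let $\bX$ have zero diagonal blocks, and
\[
\bX_{\alpha\beta}:=\frac{\sqrt{s_\beta}\,[\bN_1]_{\alpha\beta}
-\sqrt{s_\alpha}\,[\bN_2]_{\alpha\beta}}{s_\beta-s_\alpha}.
\]
Then $\bX=O(\eps)$, and
\[
\bX\bV_0+\bV_0\bX^\cH=\bN_1,\qquad \bV_0\bX+\bX^\cH\bV_0=\bN_2 .
\]
Since $\Tr\{\bC\bN_1\}=\Tr\{\bE\bS_0\bZ\}=0$, the pair \eqref{eq:split} with
$\bV=\bV_0+\bX$ uses power $P+O(\eps^2n)$. As $P\ge n/2$, multiplying $\bV$ by a
scalar $1+O(\eps^2)$ makes the power exactly $P$, so that $f=\cL$.

The rescaled $\bV$ satisfies \eqref{eq:near}, and
\[
\bI+\bS=\bC^{-1}+\bN_1+O(\eps^2),\quad \bY=\bC^{-1}+\bN_2+O(\eps^2).
\]
Because $\bN_2$ anticommutes with $\bZ$, also $\bar\bY=\bC^{-1}+O(\eps^2)$.
Hence $\bW_1(\bI+\bS)$ and $\bW_2\bY$ are both $\bI+O(\eps^2)$. The two gaps in
\eqref{eq:expand} are then $O(\eps^4n)$, which gives
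$R\ge-\ld\bC+\eps^2\Psi(\bPi)-O(\eps^3n)$.
\end{IEEEproof}

\noindent\textbf{Remark 2} \textit{(Interpretation).}
The projector $\bPi$ selects the directions given to user~1. The last term of
\eqref{eq:Psi} rewards giving two directions coupled by $\bE$ to different
users. A symbol extension replaces $\bC,\bE,\bF$ by their Kronecker products
with $\bI_L$. It leaves all constants unchanged, but lets $\bPi$ act on a larger
space.

\section{Hardness and Uncomputability}\label{sec:hard}

\subsection{Two-prover games}

A \emph{game} with answers $\{1,\dots,q\}$ is a list of question pairs
$(x_e,y_e)$, $e=1,\dots,\nu$, with repetitions allowed, and a set
$\mathcal{R}_e$ of rejected answer pairs for each $e$. A \emph{strategy of
dimension $L$} assigns to every question $x$ positive semidefinite $L\times L$
matrices $\bY^x_1,\dots,\bY^x_q$ that sum to $\bI$. Its \emph{loss} is
\begin{equation}\label{eq:loss}
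\frac{1}{\nu L}\sum_{e=1}^{\nu}\ \sum_{(a,a')\in\mathcal{R}_e}
\Tr\{\bY^{x_e}_a\bY^{y_e}_{a'}\}.
\end{equation}
This is the probability of rejection for two provers who share a maximally
entangled state, and who measure with these matrices and their transposes,
respectively. Let $\ell_L$ be the minimum loss in dimension $L$. The game is
\emph{$L$-perfect} if some strategy of dimension $L$, consisting of projectors,
has zero loss. Two known results will be used.

\begin{lemma}\label{lem:games}
There are constants $q$ and $\sigma>0$ with the following properties.
\begin{enumerate}
\item[(i)] \cite{Petrank} It is NP-hard to distinguish $1$-perfect games with
three answers from those with $\ell_1\ge\sigma$.
\item[(ii)] \cite{MIPRE,Dong} There is a computable map from Turing machines to
games with $q$ answers. If the machine halts, the game is $L$-perfect for some
$L$. Otherwise, $\ell_L\ge\sigma$ for all $L$.
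\end{enumerate}
\end{lemma}

Part (i) is the gap version of graph $3$-coloring. Part (ii) is
$\mathrm{MIP}^*=\mathrm{RE}$ with answers of constant length; see also~\cite{CM}
for its formulation with synchronous strategies. The list of question pairs is
obtained by enumerating the random strings of the verifier.

\subsection{Encoding a game in the channels}

A constant gap requires that the number $m$ of blocks be independent of the
game. Individual questions must therefore be distinguished inside the blocks.

Let $\mathcal{J}:=\{1,\dots,\nu\}\times\{1,2\}$, and give the elements $(e,1)$
and $(e,2)$ the labels $x(e,1):=x_e$ and $x(e,2):=y_e$. For a finite set
$\Gamma$, let $\cX_L$ be the algebra of matrices
\begin{equation}\label{eq:algebra}
\bigoplus_{(h,g)\in\mathcal{J}\times\Gamma}\bX^{x(h)},\qquad
\bX^x\in\mathbb{C}^{L\times L}.
\end{equation}
The Frobenius projection $\hat\bX$ of a matrix $\bX$ onto $\cX_L$ averages the
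diagonal blocks that carry the same label. From now on, matrices indexed by
$\mathcal{J}\times\Gamma$ are tacitly tensored with $\bI_L$. The next lemma is
proved in Appendix~\ref{app:rigid}.

\begin{lemma}\label{lem:rigid}
There are absolute constants $t$ and $\kappa$ such that a set $\Gamma$, and
signed permutation matrices $\bU_1,\dots,\bU_t$ indexed by
$\mathcal{J}\times\Gamma$, can be constructed in time polynomial in $\nu$ with
the following properties. For every $L$, each $\bU_l$ commutes with $\cX_L$, and
every $\bX$ satisfies
\begin{equation}\label{eq:rigid}
\|\bX-\hat\bX\|_F^2\le\kappa\sum_{l=1}^t\|\bX-\bU_l\bX\bU_l^T\|_F^2 .
\end{equation}
\end{lemma}

Put $\bU_0:=\bI$ and $n_0:=2\nu|\Gamma|$. Let $\bD_{aa'}$ be the
$n_0\times n_0$ matrix with a one in position $\big((e,1,g),(e,2,g)\big)$
whenever $(a,a')\in\mathcal{R}_e$, and zeros elsewhere. Note that
$\|\bD_{aa'}\|\le1$.

Take $m:=q(t+3)$ blocks of size $n_0$, so that $N=mn_0$. They are named $A_a$,
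$B_a$, and $M_{al}$, for $1\le a\le q$ and $0\le l\le t$. Assign to them fixed
distinct rationals $c_\alpha\in(1/4,1/2]$. The nonzero blocks of the real
symmetric matrix $\bE$ are, up to transposition,
\begin{align*}
\bE_{A_a,A_{a'}}&:=\bI\quad(a\ne a'), & \bE_{A_a,M_{al}}&:=\bI,\\
\bE_{A_a,B_{a'}}&:=\bD_{aa'}, & \bE_{M_{al},B_a}&:=\bU_l .
\end{align*}
Call the sets $\{A_1,\dots,A_q\}$, $\{A_a,M_{al}\}$, and $\{M_{al},B_a\}$
\emph{groups}. There are $g_0:=1+2q(t+1)$ of them. With $f_\alpha$ denoting the
number of groups that contain $\alpha$, set
\begin{equation}\label{eq:F}
\bF_\alpha:=\frac{1}{2s_\alpha}\Big(\sum_{\beta\ne\alpha}
w_{\alpha\beta}\bE_{\alpha\beta}\bE_{\alpha\beta}^T-f_\alpha\bI\Big).
\end{equation}
The norms of $\bE$ and $\bF$ are bounded in terms of $q$ only.

Expanding the squares in \eqref{eq:Psi} and inserting \eqref{eq:F} shows that,
for an extension of length $L$,
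\begin{equation}\label{eq:PsiE}
\Psi(\bPi)=L\psi_0-\cE(\bPi).
\end{equation}
Here $\psi_0:=\frac12\Tr\{(\bC^{-1}\bE)^2\}+\Tr\{\bF\bS_0\}+g_0n_0$ is evaluated
without extension, and
\begin{align}
\cE(\bPi):={}&g_0n_0L-\sum_\alpha f_\alpha\Tr\bPi_\alpha\nonumber\\
&+2\sum_{\alpha<\beta}w_{\alpha\beta}
\Tr\{\bPi_\alpha\bE_{\alpha\beta}\bPi_\beta\bE_{\alpha\beta}^T\}.
\label{eq:energy}
\end{align}

\begin{lemma}\label{lem:energy}
The function $\cE$ is nonnegative, and has minimum zero if the game is
$L$-perfect. There is $\eta>0$, depending only on $q$ and $\sigma$, such that
$\ell_L\ge\sigma$ implies $\min\cE\ge\eta n_0L$.
\end{lemma}

\begin{IEEEproof}
Denote the blocks of $\bPi$ by $\bA_a$, $\bB_a$, and $\bM_{al}$. Any projectors
$\bPi_i$ of size $n_0L$ satisfy
\[
\Big\|\sum_i\bPi_i-\bI\Big\|_F^2=n_0L-\sum_i\Tr\bPi_i
+2\sum_{i<j}\Tr\{\bPi_i\bPi_j\}.
\]
Apply this to each group. The traces in the last line of \eqref{eq:energy} are
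nonnegative and $w_{\alpha\beta}\ge1$, so
\begin{align}
\cE\ge{}&\Big\|\sum_a\bA_a-\bI\Big\|_F^2
+\sum_{a,l}\|\bA_a+\bM_{al}-\bI\|_F^2\nonumber\\
&+\sum_{a,l}\|\bM_{al}+\bU_l\bB_a\bU_l^T-\bI\|_F^2\nonumber\\
&+\sum_{a,a'}\Tr\{\bA_a\bD_{aa'}\bB_{a'}\bD_{aa'}^T\}\ \ge0.\label{eq:sos}
\end{align}
A strategy defines matrices $\bY_a\in\cX_L$ through \eqref{eq:algebra}, and its
loss equals
\begin{equation}\label{eq:lossD}
\frac{2}{n_0L}\sum_{a,a'}\Tr\{\bY_a\bD_{aa'}\bY_{a'}\bD_{aa'}^T\}.
\end{equation}

Given a perfect strategy of projectors, take $\bA_a=\bB_a=\bY_a$ and
$\bM_{al}=\bI-\bY_a$. All traces in the last line of \eqref{eq:energy} vanish,
and the ranks in each group add up to $n_0L$. Thus $\cE=0$.

Conversely, let $\cE(\bPi)\le\eta n_0L$ with $\eta\le1$, and put
$\tau:=\sqrt{\eta n_0L}$. In the rest of this proof, constants depend only on
$q$. By \eqref{eq:sos}, $\|\bA_a-\bU_l\bB_a\bU_l^T\|_F\le2\tau$ for all $l$,
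including $l=0$. Hence $\|\bA_a-\bU_l\bA_a\bU_l^T\|_F\le4\tau$, and
Lemma~\ref{lem:rigid} gives $\|\bA_a-\hat\bA_a\|_F=O(\tau)$.

Averaging preserves $\bzero\preceq\hat\bA_a\preceq\bI$, and
$\bSig:=\sum_a\hat\bA_a$ satisfies $\|\bSig-\bI\|_F\le\tau$. Define
$\mathbf{K}:=\max(\bSig,\bI)^{-1/2}\in\cX_L$ by functional calculus. Then
$\|\mathbf{K}-\bI\|_F\le\tau$ and $\mathbf{K}\bSig\mathbf{K}\preceq\bI$. The
matrices
\[
\bY_a:=\mathbf{K}\hat\bA_a\mathbf{K}\ \ (a<q),\qquad
\bY_q:=\bI-\sum_{a<q}\bY_a
\]
therefore form a strategy of dimension $L$. Each $\bY_a$ is within $O(\tau)$ of
both $\bA_a$ and $\bB_a$ in Frobenius norm. Comparing \eqref{eq:lossD} with the
last sum in \eqref{eq:sos}, the Cauchy--Schwarz inequality shows that the loss
is $O(\sqrt\eta)$. This is less than $\sigma$ when $\eta$ is small enough.
\end{IEEEproof}

\begin{proposition}\label{prop:red}
For all $q$ and $\sigma>0$, there are $\delta>0$ and a polynomial-time map from
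games with $q$ answers to regular instances and rationals $\theta>0$, such that
for every $L$:
\begin{enumerate}
\item[(a)] if the game is $L$-perfect, then $R_L>(1+\delta)\theta$;
\item[(b)] if $\ell_L\ge\sigma$, then $R_L\le\theta$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Let $\eps$ be a small rational constant, and put
$\bC_k^0:=\bC-(-1)^k(\eps\bE+\eps^2\bF)$. Its spectrum lies in $[1/5,3/5]$.
Truncating the binomial series in $\bI-\bC_k^0$ after a constant number of terms
gives a rational symmetric $\bH_k$ with
$\|\bH_k-(\bC_k^0)^{-1/2}\|\le\eps^3$. With $P:=\Tr\{\bI-\bC\}$, the instance is
regular, and \eqref{eq:model} holds with $b$ depending only on $q$.

Put $\rho:=-\ld\bC+\eps^2\psi_0$. Proposition~\ref{prop:second}, applied with
$n=NL$, and \eqref{eq:PsiE} give
\begin{equation}\label{eq:RL}
\Big|R_L-\rho+\frac{\eps^2}{L}\min_{\bPi}\cE(\bPi)\Big|\le K\eps^3N
\end{equation}
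where $K$ depends only on $q$. Choose $\eps$ so small that
$K\eps\le\eta/(4m)$ and $N/2\le\rho\le2N$, and so that $\xi:=\eps^2\eta/m<1/2$.
By Lemma~\ref{lem:energy}, $R_L\ge\rho-\xi N/4$ in case (a), and
$R_L\le\rho-3\xi N/4$ in case (b). It suffices to take $\delta:=\xi/10$ and any
rational $\theta\in[\rho-3\xi N/4,\,\rho-\xi N/2]$.
\end{IEEEproof}

\subsection{Main results}

\begin{theorem}\label{thm:np}
There is a constant $\delta>0$ such that approximating the two-user sum rate
$R_1$ within $1+\delta$ is NP-hard, even on regular instances.
\end{theorem}

\begin{IEEEproof}
Apply Proposition~\ref{prop:red} to the games of Lemma~\ref{lem:games}(i). An
approximation of $R_1$ exceeds $\theta$ if the game is $1$-perfect, and does not
exceed $\theta$ if $\ell_1\ge\sigma$.
\end{IEEEproof}

\begin{theorem}\label{thm:re}
There is a constant $\delta>0$ such that no algorithm, whatever its running
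time, approximates $R_\infty$ within $1+\delta$ on all regular instances.
\end{theorem}

\begin{IEEEproof}
Apply Proposition~\ref{prop:red} to the games of Lemma~\ref{lem:games}(ii). If
the machine halts, then $R_\infty>(1+\delta)\theta$. Otherwise $R_L\le\theta$
for all $L$, so $R_\infty\le\theta$. An approximation algorithm would thus
decide the halting problem.
\end{IEEEproof}

\begin{corollary}\label{cor:letter}
With $\delta$ as in the proof of Theorem~\ref{thm:re}, the following hold on
regular instances.
\begin{enumerate}
\item[(i)] No computable function $L_0$ of the instance guarantees
$R_\infty\le(1+\delta/2)\max_{L\le L_0}R_L$.
\item[(ii)] No algorithm lists, for every instance, valid upper bounds on
$R_\infty$ whose infimum is at most $(1+\delta/2)R_\infty$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Each $R_L$ can be computed to any accuracy by a grid search, so a function as in
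(i) contradicts Theorem~\ref{thm:re}. An algorithm as in (ii) would list a bound
below $(1+\delta)\theta$ exactly when the machine does not halt. The set of
non-halting machines would then be recursively enumerable, which is false.
\end{IEEEproof}

\noindent\textbf{Remark 3} \textit{(Scope).}
The number of antennas is part of the input, and the constant $\delta$ obtained
here is very small. The theorems concern linear precoding with interference
treated as noise. They say nothing about Shannon capacity, which is efficiently
computable for the same downlink channels~\cite{WSS}.

\section{Other Design Criteria}\label{sec:other}

By Lemma~\ref{lem:dual}, both theorems also hold for the uplink with a sum-power
constraint and no interference cancellation. Three further problems are covered
next. For the minimization problem, an approximation is a number between the
optimum and $1+\delta$ times the optimum.

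\begin{corollary}\label{cor:other}
Each of the following quantities is NP-hard to approximate within some constant
factor when $L=1$, and cannot be approximated within some constant factor by any
algorithm when $L$ is unrestricted:
\begin{enumerate}
\item[(i)] the maximum of $\min\{r_1,r_2\}$ in the two-user downlink;
\item[(ii)] the minimum downlink power that meets two rate targets;
\item[(iii)] the maximum sum rate of the two-user MIMO interference channel with
separate power budgets and Gaussian inputs, when interference is treated as
noise.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Replace the channels of Proposition~\ref{prop:red} by $\bH_k\oplus2\bI_{2N}$,
and the power by $\tilde P:=P+3N/2$. This adds one block with $c=1/4$, on which
$\bE$ and $\bF$ vanish. Proposition~\ref{prop:second} still applies, with the
same $\Psi$. Put $\tilde\rho:=\rho+2N\ln4$, and decrease $\eps$ if necessary. In
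case (b), it follows that
\begin{equation}\label{eq:no}
\cL^\star/L\le\tilde\rho-3\xi N/4 .
\end{equation}

In case (a), use an optimal design on the original antennas. Give each new
antenna, with power $3/4$ and rate $\ln4$, to one of the users. The sum rate is
at least $\tilde\rho-\xi N/4$. The new antennas carry more rate and more power
than the original ones. They can therefore be assigned so that the two rates
differ by at most $\ln4$. Alternatively, they can be assigned so that, after at
most one is switched off, neither user has power above $\tilde P/2$. Repeating
the list of question pairs ensures $\ln4\le\xi N/8$. Put
$\rho_1:=\tilde\rho-3\xi N/8$.

For (i), the optimum is at least $\rho_1/2$ in case (a), and at most half the
right-hand side of \eqref{eq:no} in case (b). For (ii), let both targets be a
rational number in $[\rho_1/2-\xi N/16,\,\rho_1/2]$. Power $\tilde P$ suffices
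in case (a). By \eqref{eq:weak} and \eqref{eq:no}, case (b) requires power at
least $\tilde P+\xi N/4$. For (iii), let both transmitters have budget
$\tilde P/2$ and reach receiver $k$ through $\bH_k\oplus2\bI_{2N}$. The sum rate
is at least $\rho_1$ in case (a). Every feasible design is also a downlink
design, so \eqref{eq:no} bounds it in case (b).

In all three problems the gap is a constant fraction of the optimum, and
Lemma~\ref{lem:games} applies as before.
\end{IEEEproof}

\section{A Three-Antenna Example}\label{sec:example}

The gain from symbol extensions already appears for $N=3$. Take scalar blocks
with $(c_1,c_2,c_3)=(1/4,1/3,1/2)$, for which $P=23/12$ and
$(w_{12},w_{13},w_{23})=(576,48,96)$. Let
$\bE_{\alpha\beta}:=w_{\alpha\beta}^{-1/2}$, $\bF:=\bzero$, and
$\bH_k:=(\bC-(-1)^k\eps\bE)^{-1/2}$. Up to a constant that does not depend on
$L$,
\[
\frac{\Psi(\bPi)}{L}=\frac1L\sum_{\alpha<\beta}\|\bPi_\alpha-\bPi_\beta\|_F^2 .
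\]
For $L=1$, the right-hand side counts the cut edges of a triangle, and is at
most $2$. For $L=2$, the projectors onto three lines at $60^\circ$ to each other
give $9/4$. Proposition~\ref{prop:second} yields
\begin{equation}
R_2\ge\cL^\star+\eps^2/4-O(\eps^3)
\end{equation}
where $\cL^\star$ refers to $L=1$. By \eqref{eq:weak}, $\cL^\star$ bounds every
time-sharing of unextended designs with average power $P$. For small $\eps$,
precoding over two channel uses is thus strictly better than all of them.

\section{Concluding Summary}\label{sec:concl}

Convexity in the interfering covariance and two tangent bounds reduce the sum
rate of two nearly identical MIMO users to a quadratic problem over projectors.
This problem encodes classical games without symbol extensions, and entangled
games with them. As a result, two-user linear precoding has no polynomial-time
approximation scheme unless $\mathrm{P}=\mathrm{NP}$, and its multi-letter rate
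cannot be approximated within a fixed constant factor by any algorithm. The
exact approximation thresholds, which lie between $1+\delta$ and $2$, remain
open. So does the computability of $R_\infty$ for a fixed number of antennas.

\appendices

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

For small $\eps$, $\bC_k\succeq\bI/5$. Thus $\cL\to-\infty$ as
$\Tr\{\bT_1+\bT_2\}\to\infty$, and a maximizer exists. Put $\bS:=\bT_1+\bT_2$.
Let $\mathbf{u}$ be a unit eigenvector of $\bT_k$ with eigenvalue $\lambda>0$.
The derivative of $\cL$ with respect to $\bT_k$ in the direction
$\mathbf{u}\mathbf{u}^\cH$ vanishes. Since $\bS\succeq\bT_k$,
\[
\tfrac15\le\mathbf{u}^\cH\bC_k\mathbf{u}
=\mathbf{u}^\cH\big[2(\bI+\bS)^{-1}-(\bI+\bT_k)^{-1}\big]\mathbf{u}
\le\tfrac{1}{1+\lambda}.
\]
Hence $\|\bT_k\|\le4$ and $\|\bS\|\le8$.

Keep $\bS$ fixed. The feasible $\bT_1$ are the matrices
$\bS^{1/2}\boldsymbol{\Lambda}\bS^{1/2}$ with
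$\bzero\preceq\boldsymbol{\Lambda}\preceq\bI$, and $\cL$ is convex in
$\boldsymbol{\Lambda}$. One may therefore take $\boldsymbol{\Lambda}$ to be an
extreme point, that is, a projector $\bPi'$. Put $\bZ':=2\bPi'-\bI$,
$\bar\bS:=(\bS+\bZ'\bS\bZ')/2$, and
\[
\zeta^2:=\|\bS-\bS_0\|_F^2+\|\bS\bZ'-\bZ'\bS\|_F^2 .
\]
Then $f=2\ld(\bI+\bS)-\ld(\bI+\bar\bS)$.

For $\bI\preceq\bA,\bB\preceq9\bI$, strong concavity gives
\[
\ld\bA\le\ld\bB+\Tr\{\bB^{-1}(\bA-\bB)\}-\tfrac{1}{162}\|\bA-\bB\|_F^2 .
\]
Use this for $\bA=\bI+\bS$, once with $\bB=\bC^{-1}$ and once with
$\bB=\bI+\bar\bS$. In the second case the trace term is zero, and
$\|\bS-\bar\bS\|_F=\|\bS\bZ'-\bZ'\bS\|_F/2$. Adding the two bounds,
\begin{equation}\label{eq:coarse}
\cL^\star\le-\ld\bC-\frac{\zeta^2}{648}
-\eps\Tr\{\bE(\bT_1-\bT_2)\}+O(\eps^2n).
\end{equation}

Next, $\|\bS_0\bZ'-\bZ'\bS_0\|_F=O(\zeta)$, and the $(\alpha,\beta)$ block of
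this commutator is $(s_\alpha-s_\beta)\bZ'_{\alpha\beta}$. The block-diagonal
part $\bPi_d$ of $\bPi'$ thus satisfies $\|\bPi'-\bPi_d\|_F=O(\zeta)$. Let
$\bPi$ project onto $\operatorname{rank}\bPi'$ leading eigenvectors of $\bPi_d$,
each chosen within a single block. By Ky Fan's maximum principle, $\bPi$ is a
nearest projector of that rank to $\bPi_d$. Consequently,
$\|\bPi-\bPi'\|_F\le2\|\bPi'-\bPi_d\|_F=O(\zeta)$.

Choose principal vectors for the ranges of $\bPi$ and $\bPi'$, with principal
angles $\vartheta_i$. The squared distances between corresponding vectors sum to
\[
\sum_i2(1-\cos\vartheta_i)\le2\sum_i\sin^2\vartheta_i=\|\bPi-\bPi'\|_F^2 .
\]
Doing the same for the kernels gives a unitary $\bU$ with
$\bU\bPi\bU^\cH=\bPi'$ and $\|\bU-\bI\|_F=O(\zeta)$. Moreover,
\[
\bS^{1/2}(\bS^{1/2}-\bV_0)+(\bS^{1/2}-\bV_0)\bV_0=\bS-\bS_0
\]
and $\bV_0\succeq\bI$, so $\|\bS^{1/2}-\bV_0\|_F\le\zeta$. The matrix
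$\bV:=\bS^{1/2}\bU$ therefore satisfies \eqref{eq:split}, $\|\bV\|\le3$, and
$\|\bV-\bV_0\|_F=O(\zeta)$.

It remains to bound $\zeta$. Since $\Tr\{\bE\bV_0(2\bPi-\bI)\bV_0\}=0$, the
trace in \eqref{eq:coarse} is $O(\zeta\sqrt n)$. The pair $(\bS_0,\bzero)$ shows
that $\cL^\star\ge-\ld\bC-O(\eps^2n)$. Hence
$\zeta^2=O(\eps\zeta\sqrt n+\eps^2n)$, which gives $\zeta=O(\eps\sqrt n)$.
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

Say that permutations $\pi_j$ of a finite set \emph{expand} if every function
$\chi$ on that set, with mean $\bar\chi$, satisfies
\begin{equation}\label{eq:poincare}
\sum_i|\chi(i)-\bar\chi|^2\le\kappa_0\sum_j\sum_i|\chi(\pi_j(i))-\chi(i)|^2 .
\end{equation}
The inequality then holds for matrix-valued $\chi$ in Frobenius norm. Two
standard facts hold with an absolute constant $\kappa_0$. First, for every prime
$p$, the left multiplications by
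$\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ expand on
$\mathrm{SL}_2(\mathbb{F}_p)$~\cite[Sec.~4.4]{Lubotzky}. Second, a constant
number of expanding permutations can be built in polynomial time on a set of any
size. They are obtained by decomposing the adjacency matrix of a constant-degree
expander~\cite{PY,Dinur} into permutation matrices.

Let $\Gamma:=\mathrm{SL}_2(\mathbb{F}_p)$ and $d:=|\Gamma|=p^3-p$, where $p$ is
the least prime for which $2\nu d\,e^{-d/16}<1$. By Bertrand's postulate,
$d=O(\log(2\nu))$.

The first step is to choose signs $\phi_h:\Gamma\to\{\pm1\}$, for
$h\in\mathcal{J}$, such that
\begin{equation}\label{eq:code}
\big|\{g:\phi_h(g)\ne\phi_{h'}(gu)\}\big|\ge d/8
\end{equation}
for all $h,h'\in\mathcal{J}$ and $u\in\Gamma$, except when $h=h'$ and $u$ is the
identity. Choose them one at a time, and consider a uniformly random $\phi_h$.
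For an earlier $h'$, the $d$ disagreement events are independent and fair. For
$h'=h$, the map $g\mapsto gu$ has no fixed point. Discarding one element from
each of its cycles leaves at least $d/2$ independent fair events. In both cases,
Hoeffding's inequality bounds the probability that \eqref{eq:code} fails by
$e^{-d/16}$. There are at most $2\nu d$ conditions, so a valid $\phi_h$ exists.
It is found by trying all $2^d=(2\nu)^{O(1)}$ candidates.

Let $\bU_1$ and $\bU_2$ act on $\mathcal{J}\times\Gamma$ by the two left
multiplications on $\Gamma$. Let $\bU_3$ be diagonal with entries $\phi_h(g)$.
The remaining matrices $\bU_l$ act only on $\mathcal{J}$, as expanding
permutations within each set of elements having the same label. All these
matrices commute with $\cX_L$.

Given $\bX$, denote the sum in \eqref{eq:rigid} by $\Theta$. For each triple
$(h,h',u)$, consider the function $\chi(g):=\bX_{(h,g),(h',gu)}$, whose values
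are $L\times L$ blocks. These functions partition the blocks of $\bX$, and
$\bU_1,\bU_2$ act on each of them by left translation. By \eqref{eq:poincare},
\begin{equation}\label{eq:var}
\sum_{(h,h',u)}\sum_g\|\chi(g)-\bar\chi\|_F^2\le\kappa_0\Theta .
\end{equation}
For a triple covered by \eqref{eq:code}, let $\mathcal{D}$ be its set of
disagreements. Then
\[
d\|\bar\chi\|_F^2\le16\sum_{g\in\mathcal{D}}\|\chi(g)\|_F^2
+16\sum_g\|\chi(g)-\bar\chi\|_F^2 .
\]
Summed over these triples, the first sum on the right equals
$\|\bX-\bU_3\bX\bU_3^T\|_F^2/4$. Together with \eqref{eq:var}, this shows that
the off-diagonal blocks of $\bX$ have total squared norm $O(\Theta)$. The
remaining triples describe the diagonal blocks. Hence
$\|\bX-\bX'\|_F^2=O(\Theta)$, where $\bX':=\bigoplus_{(h,g)}\bX_h$ and $\bX_h$
is the mean over $g$ of the diagonal blocks $\bX_{(h,g),(h,g)}$.

By the triangle inequality, $\|\bX'-\bU_l\bX'\bU_l^T\|_F^2=O(\Theta)$ for every
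$l$. Applying \eqref{eq:poincare} to $h\mapsto\bX_h$ on each set of equal labels
gives $\|\bX'-\hat\bX\|_F^2=O(\Theta)$. All constants are absolute, which proves
\eqref{eq:rigid}. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region
of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE
Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{Christensen} S. S. Christensen, R. Agarwal, E. de Carvalho, and J. M.
Cioffi, ``Weighted sum-rate maximization using weighted MMSE for MIMO-BC
beamforming design,'' \emph{IEEE Trans. Wireless Commun.}, vol.~7, 2008.

\bibitem{WMMSE} Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, ``An iteratively
weighted MMSE approach to distributed sum-utility maximization for a MIMO
interfering broadcast channel,'' \emph{IEEE Trans. Signal Process.}, vol.~59,
2011.

\bibitem{Zhu} J. Zhu, T.-H. Chang, and K. Shen, ``Spectral-NFP: Certified
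low-rank curvature majorization for accelerating WMMSE,'' arXiv:2609.27369,
2026.

\bibitem{LuoZhang} Z.-Q. Luo and S. Zhang, ``Dynamic spectrum management:
Complexity and duality,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~2,
2008.

\bibitem{LiuDaiLuo} Y.-F. Liu, Y.-H. Dai, and Z.-Q. Luo, ``Coordinated
beamforming for MISO interference channel: Complexity analysis and efficient
algorithms,'' \emph{IEEE Trans. Signal Process.}, vol.~59, 2011.

\bibitem{RHL} M. Razaviyayn, M. Hong, and Z.-Q. Luo, ``Linear transceiver design
for a MIMO interfering broadcast channel achieving max-min fairness,''
\emph{Signal Process.}, vol.~93, 2013.

\bibitem{Utschick} W. Utschick and J. Brehmer, ``Monotonic optimization
framework for coordinated beamforming in multicell networks,'' \emph{IEEE Trans.
Signal Process.}, vol.~60, 2012.

\bibitem{Hayashi} S. Hayashi and Z.-Q. Luo, ``Spectrum management for
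interference-limited multiuser communication systems,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, 2009.

\bibitem{CJW} V. R. Cadambe, S. A. Jafar, and C. Wang, ``Interference alignment
with asymmetric complex signaling---settling the H{\o}st-Madsen--Nosratinia
conjecture,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{HU11} C. Hellings and W. Utschick, ``On the inseparability of parallel
MIMO broadcast channels with linear transceivers,'' \emph{IEEE Trans. Signal
Process.}, vol.~59, 2011.

\bibitem{HU20} C. Hellings and W. Utschick, ``Improper signaling versus
time-sharing in the two-user Gaussian interference channel with TIN,''
\emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{NairNg} C. Nair and D. Ng, ``Invariance of the Han--Kobayashi region
with respect to temporally-correlated Gaussian inputs,'' \emph{IEEE Trans. Inf.
Theory}, vol.~65, 2019.

\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional
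information inequalities, and conditional independence implication,'' \emph{IEEE
Trans. Inf. Theory}, vol.~69, 2023.

\bibitem{ZDG} Y. Zhang, E. Dall'Anese, and G. B. Giannakis, ``Distributed
optimal beamformers for cognitive radios robust to channel uncertainties,''
\emph{IEEE Trans. Signal Process.}, vol.~60, 2012.

\bibitem{SBH} C. Shi, R. A. Berry, and M. L. Honig, ``Monotonic convergence of
distributed interference pricing in wireless networks,'' in \emph{Proc. IEEE
ISIT}, 2009.

\bibitem{MIPRE} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen,
``MIP$^*$=RE,'' arXiv:2001.04383, 2020.

\bibitem{KKR} J. Kempe, A. Kitaev, and O. Regev, ``The complexity of the local
Hamiltonian problem,'' \emph{SIAM J. Comput.}, vol.~35, 2006.

\bibitem{SV} N. Schuch and F. Verstraete, ``Computational complexity of
interacting electrons and fundamental limitations of density functional
theory,'' \emph{Nature Phys.}, vol.~5, 2009.

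\bibitem{PY} C. H. Papadimitriou and M. Yannakakis, ``Optimization,
approximation, and complexity classes,'' \emph{J. Comput. Syst. Sci.}, vol.~43,
1991.

\bibitem{BST} A. Ben-Aroya, O. Schwartz, and A. Ta-Shma, ``Quantum expanders:
Motivation and constructions,'' \emph{Theory Comput.}, vol.~6, 2010.

\bibitem{FGLSS} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra, and M. Szegedy,
``Interactive proofs and the hardness of approximating cliques,'' \emph{J. ACM},
vol.~43, 1996.

\bibitem{MR} L. Man\v{c}inska, D. E. Roberson, and A. Varvitsiotis, ``On
deciding the existence of perfect entangled strategies for nonlocal games,''
\emph{Chicago J. Theor. Comput. Sci.}, 2016.

\bibitem{HJ} R. Hunger and M. Joham, ``A general rate duality of the MIMO
multiple access channel and the MIMO broadcast channel,'' in \emph{Proc. IEEE
GLOBECOM}, 2008.

\bibitem{Petrank} E. Petrank, ``The hardness of approximation: Gap location,''
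\emph{Comput. Complexity}, vol.~4, 1994.

\bibitem{Dong} Y. Dong, H. Fu, A. Natarajan, M. Qin, H. Xu, and P. Yao, ``The
computational advantage of MIP$^*$ vanishes in the presence of noise,'' in
\emph{Proc. Computational Complexity Conf.}, 2024.

\bibitem{CM} E. Culf and K. Mastel, ``RE-completeness of entangled constraint
satisfaction problems,'' arXiv:2410.21223, 2024.

\bibitem{Lubotzky} A. Lubotzky, \emph{Discrete Groups, Expanding Graphs and
Invariant Measures}. Birkh\"auser, 1994.

\bibitem{Dinur} I. Dinur, ``The PCP theorem by gap amplification,'' \emph{J.
ACM}, vol.~54, 2007.

\end{thebibliography}

\end{document}
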